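\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{treethm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ax}{\mathcal{A}}
\newcommand{\wl}{\widetilde\lambda}
\newcommand{\wn}{\widetilde N}

\begin{document}

\title{A short proof that Fenley's manifolds are laminar free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article gives a short proof of Fenley's theorem \cite{Fe} that infinitely many closed hyperbolic $3$-manifolds contain no essential lamination. Like the original proof, it shows that the fundamental groups have a fixed point whenever they act on a tree. Two symmetries of the relations let us replace the long case analysis of \cite{Fe} by one ping-pong lemma and a count along an axis.

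Gabai and Oertel \cite{GO} introduced essential laminations as a common generalization of incompressible surfaces and Reebless foliations, and asked whether every closed hyperbolic $3$-manifold has one. Roberts, Shareshian and Stein \cite{RSS} found infinitely many such manifolds with no Reebless foliation and no transversely oriented essential lamination. Calegari and Dunfield \cite{CD} used actions on the circle to exclude tight essential laminations from the Weeks manifold. Fenley answered the question in full, with no orientability or tightness assumption. His paper is 75 pages long, and we know of no other proof of his result.

The examples are as follows. Let $M$ be the mapping torus of the linear map of $\R^2/\Z^2$ with matrix
$$A=\left[\begin{array}{rr} m&-1\\ 1&0\end{array}\right],\qquad m\le -3,$$
and let $\delta$ be the closed orbit of the origin. On the boundary of a tubular neighborhood of $\delta$, take coordinates in which $(1,0)$ is the boundary of the punctured fiber and $(1,2)$ is the degeneracy locus, the curve cut out by the stable leaf of $\delta$. Write $M_{p/q}$ for the result of $(q,p)$ Dehn surgery on $\delta$.

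\begin{mainthm}[Fenley]
If $m\le -4$ and $|p-2q|=1$, then $M_{p/q}$ contains no essential lamination.
\end{mainthm}

For fixed $m$, all but finitely many $M_{p/q}$ are hyperbolic, by Thurston's theorems on fibered manifolds and on Dehn surgery \cite{Th1,Th2}. The order of $H_1(M_{p/q})$ is $|p|(2-m)$, so we obtain:

\begin{cor}
Infinitely many closed hyperbolic $3$-manifolds contain no essential lamination.
\end{cor}

An essential lamination gives an action of the fundamental group on a tree with no global fixed point (Lemma \ref{lam}). The action need not preserve a metric or an orientation. The substance of the proof is therefore the following statement.

\begin{treethm}
Let $m\le -4$ and $|p-2q|=1$, and suppose $(m,p/q)\neq(-4,1)$. Then every action of $\pi_1(M_{p/q})$ by homeomorphisms on a tree has a global fixed point.
\end{treethm}

The excluded group is $\Z/2*\Z/3$, which does act on a tree without a fixed point. For that one manifold the Main Theorem follows from the presence of torsion.

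We owe the following to earlier work. The strategy, the presentation of the group and the peripheral generator $\kappa$ come from \cite{RSS,Fe}. From \cite{Fe} we also take the notion of a local axis, the idea of comparing an axis of $\kappa$ with its translates, and the way $|p-2q|=1$ is used: the degeneracy locus generates the peripheral subgroup, so a branch that it preserves is preserved by that whole subgroup. Our Lemmas \ref{axis}(d), \ref{lam} and \ref{nofix} correspond to Lemmas 4.6, 4.7 and 6.1--6.2 in the preprint version of \cite{Fe}, and are proved again here. Ping-pong is classical, and positive relators such as (\ref{pos}) below are a standard obstruction to orderability. One of the two symmetries reflects the known description of $M_{p/q}$ as a surgery on the Whitehead link (see \cite{BP}), whose components can be interchanged.

\section{The group}\label{group}

Put $n=-m$. We use the standard presentation \cite{RSS,Fe}
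$$G=\pi_1(M_{p/q})=\langle\,\alpha,\beta,\tau\mid
\tau^{-1}\alpha\tau=\gamma\beta\alpha^{-n},\ \ \tau^{-1}\beta\tau=\alpha^{-1},\ \ \tau^p\gamma^q=1\,\rangle,$$
where $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$ is the boundary of the fiber. The first two relations describe the monodromy, an automorphism of the free group on $\alpha,\beta$ that abelianizes to $A$ and fixes $\gamma$. In particular $\gamma$ and $\tau$ commute. The degeneracy locus is $\gamma\tau^2$.

Changing the signs of both $p$ and $q$ if necessary, assume $q\ge0$. Set
$$\kappa=(\gamma\tau^2)^{2q-p},\qquad \nu=(\gamma\tau)^{-1}.$$
The surgery relation reads $\tau^{p-2q}(\gamma\tau^2)^q=1$, and $p-2q=\pm1$. Hence
$$\tau=\kappa^q,\qquad \nu=\kappa^{p-q},\qquad \nu\tau^{-1}=\kappa^{\pm1}.$$
Since $\beta=\tau\alpha^{-1}\tau^{-1}$, the elements $\alpha$ and $\kappa$ generate $G$. Substituting for $\beta$ in the definition of $\gamma$ and in the first relation, we find that $a=\alpha$ satisfies
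\begin{align}
a\tau a&=\tau a\nu a\tau, \label{sq}\\
a\tau a^n\tau a&=\tau\nu^{-1}. \label{tri}
\end{align}

\begin{define}
An element $a\in G$ is {\em admissible} if it satisfies (\ref{sq}) and (\ref{tri}). Its {\em partner} is $a^*=(\nu a\tau)^{-1}$.
\end{define}

\begin{lemma}\label{rel}
If $a$ is admissible, then $a^*$ is admissible, $a^*=(\tau a)^{-1}a^{-1}(\tau a)$, and
\begin{align}
\tau a\tau&=a\tau a^{n+1}\tau a, \label{dual}\\
a^{n-1}\tau a\nu a\nu a\tau&=1. \label{pos}
\end{align}
\end{lemma}

\begin{proof}
The formula for $b=a^*$ restates (\ref{sq}). The two expressions
$$b\tau b=(\tau a\nu a\tau)^{-1}\tau\nu^{-1},\qquad
\tau b\nu b\tau=(a\tau a)^{-1}\tau\nu^{-1}$$
are equal by (\ref{sq}). Using $b^n=(\tau a)^{-1}a^{-n}(\tau a)$ and (\ref{tri}),
$$b\tau b^n\tau b=\bigl[(a\tau)^{-1}\tau\nu^{-1}(\tau a)^{-1}\bigr]\,a^{-n}\,\tau\nu^{-1}=\tau\nu^{-1}.$$
So $b$ is admissible. Finally, applying (\ref{sq}) and then (\ref{tri}) gives
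\begin{gather*}
a\tau a^n(a\tau a)=(a\tau a^n\tau a)\,\nu a\tau=\tau a\tau,\\
a^{n-1}(\tau a\nu a\tau)\,\tau^{-1}\nu\,a\tau=(a^n\tau a\,\tau^{-1}\nu)\,a\tau=1. \qedhere
\end{gather*}
\end{proof}

The first symmetry is $a\mapsto a^*$. The second is that (\ref{dual}) is (\ref{sq}) with $(\tau,a,a^{n+1})$ in place of $(a,\tau,\nu)$.

\medskip\noindent
{\bf Notation.} Groups act on the left.

\section{Outline of the proof}

Let $G$ act on a tree. We choose a set $L$, close to the fixed points or axes of $\alpha$, which is either a fixed point of $\kappa$ or a line on which $\kappa$ translates. Unless $L$ is a global fixed point, one of the following holds.

\begin{itemize}
\item {\bf Case A.} $L$ is disjoint from $\alpha L$. Ping-pong with (\ref{sq}) contradicts the choice of $L$.

\item {\bf Case B.} $L$ is a line and an admissible element fixes a point of $L$. The same ping-pong lemma, now applied to (\ref{dual}), leads to a contradiction.

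\item {\bf Case C.} $L$ is a line meeting $\alpha L$, and no admissible element fixes a point of $L$. Then $\alpha$ translates along a line $K$. Each of $L$ and $\tau\alpha L$ covers at most two fundamental domains of $K$, while (\ref{tri}) forces the two amounts to add up to at least $n$. So $n\le4$, and equality requires $p=q$.
\end{itemize}

We never need to know whether $\alpha$ or $\tau$ acts freely on the whole tree, and actions on $\R$ need no separate treatment.

\section{Preliminaries}

A {\em tree} is a nonempty Hausdorff space $T$ in which any two distinct points $x,y$ are the endpoints of exactly one arc $[x,y]$. We put $[x,x]=\{x\}$. Every $\R$-tree is a tree in this sense. A {\em subtree} is a nonempty subset that contains $[x,y]$ whenever it contains $x$ and $y$.

We use the usual elementary facts. A concatenation of nondegenerate arcs is an arc if consecutive ones meet only in their common endpoint. Any three points have a {\em median}, the unique point on all three arcs joining them. Hence three subtrees that meet pairwise have a common point. If two subtrees meet, their union and intersection are subtrees.

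A {\em branch} at a subtree $S$ is an arc component of $T-S$. The union of $S$ with any collection of its branches is a subtree. In particular {\em both a branch and its complement are subtrees}.

A {\em line} is a subtree that can be identified with $\R$ so that its arcs are the compact intervals. It need not be closed in $T$. If $x$ lies on an ordered line, $H_x^+$ and $H_x^-$ denote the branches at $x$ containing the points of the line above and below $x$. For $x\le y$ we have $H_y^+\subset H_x^+$ and $H_x^-\subset H_y^-$.

\begin{define}
A {\em local axis} of a homeomorphism $g$ of $T$ is an invariant line that can be identified with $\R$ so that $g$ acts by $r\mapsto r+1$. It is oriented in the direction of translation. We also set
$$\ax_g=\{x\in T : x\in[g^{-1}x,gx]\}.$$
\end{define}

\begin{lemma}\label{axis}
Let $g$ be a homeomorphism of $T$.
\begin{itemize}
\item[(a)] For every $x$, the arc $[x,gx]$ meets $\ax_g$.
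\item[(b)] If $y\in\ax_g$, then $\bigcup_{j\in\Z}g^j[y,gy]$ is a fixed point or a local axis of $g$.
\item[(c)] If $g$ has no fixed point in an invariant subtree $Z$, then $Z$ contains exactly one local axis of $g$, namely $\ax_g\cap Z$.
\item[(d)] If $x<y$ and $gx<gy$ all lie on an ordered line, then $x,y\in\ax_g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y$ be the median of $g^{-1}x,x,gx$. Both $y$ and $gy$ lie on $[x,gx]$, which we order from $x$ to $gx$, and $g$ maps $[x,y]$ into this arc. If $gy\le y$, the intermediate value theorem gives a fixed point in $[x,y]$. If $y<gy$, then $g^{-1}y\in[g^{-1}x,y]$ and $gy\in[y,gx]$. As $y\in[g^{-1}x,gx]$, this gives $y\in\ax_g$.

(b) If $gy\ne y$, consecutive arcs in the union meet only in their common endpoint.

(c) By (a) and (b), $Z$ contains a local axis $K$. No ray of $K$ lies in an arc of $Z$, since a half orbit would then converge to a fixed point. So an arc from $x\in Z-K$ to $K$ has a first point $\pi(x)$ in $K$. This point depends only on the branch at $K$ containing $x$. Since $\pi(g^{\pm1}x)=g^{\pm1}\pi(x)\neq\pi(x)$, that branch contains neither $gx$ nor $g^{-1}x$, so $x\notin\ax_g$. Thus $K=\ax_g\cap Z$.

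(d) We have $gH_x^+=H_{gx}^+$. If $gx<x$, then $x\in H^+_{gx}$, so $g^{-1}x\in H_x^+$ and $x\in[g^{-1}x,gx]$. If $x<gx$, then $g^2x\in H_{gx}^+$, so $gx\in[x,g^2x]$. In both cases $x\in\ax_g$, as is also true if $gx=x$. For $y$, reverse the order.
\end{proof}

\noindent{\bf Ping-pong}

\medskip
Let $f$ be a homeomorphism and $S$ a subtree disjoint from $fS$. Let $U^+$ and $U^-$ be the branches at $S$ containing $fS$ and $f^{-1}S$. They may coincide. Then
\begin{equation}\label{pp}
f(T-U^-)\subset U^+,\qquad f^{-1}(T-U^+)\subset U^-.
\end{equation}
Indeed $f(T-U^-)$ is a subtree that contains $fS$ and misses $S$, and likewise for $f^{-1}$.

\begin{lemma}\label{square}
In this situation, let $g,h$ be commuting homeomorphisms that preserve $S$ and satisfy $fgf=gfhfg$. Then at least one of the following holds:
$$\text{\rm(i)}\ \ gU^+=hU^+=U^-;\qquad\qquad \text{\rm(ii)}\ \ gU^+=U^+\ \text{ and }\ gU^-=U^-.$$
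\end{lemma}

\begin{proof}
The elements $g,h$ permute the branches at $S$. So (\ref{pp}) gives four implications:
$$\begin{array}{rclcrcl}
gU^+&\ne&U^- &\Longrightarrow& fg\,U^+&\subset&U^+,\\
gU^-&\ne&U^- &\Longrightarrow& fg^{-1}U^-&\subset&U^+,\\
hU^+&\ne&U^- &\Longrightarrow& f^{-1}h^{-1}U^-&\subset&U^-,\\
gU^+&\ne&U^+ &\Longrightarrow& f^{-1}g^{-1}U^+&\subset&U^-.
\end{array}$$
The rows correspond to the four factors of the relation
$$(fg)\,(fg^{-1})\,(f^{-1}h^{-1})\,(f^{-1}g^{-1})=1.$$
Each factor maps $S$ into the branch at the end of its row, with no hypothesis. Suppose three of the inequalities hold, and permute the factors cyclically so that the remaining factor acts first. Following the three inclusions in turn, we see that the identity maps $S$ into $U^+$ or $U^-$, which is absurd.

So at least two of the inequalities fail. If they are the first and third we have (i), and if they are the second and fourth we have (ii). Otherwise $g$ preserves one of $U^\pm$, and $U^-$ is the image of $U^+$ under an element commuting with $g$. This again gives (ii).
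\end{proof}

\noindent{\bf From laminations to trees}

\medskip
We need one theorem about essential laminations \cite{GO} (see also \cite{GK}): {\em if $\lambda$ is an essential lamination in a closed orientable $3$-manifold $N$, then the universal cover $\wn$ is homeomorphic to $\R^3$, and each leaf of the lifted lamination $\wl$ is a properly embedded plane.} The complement of such a leaf has two components, its {\em sides}. We also use the fact that an inverse limit of a sequence of finite simplicial trees, under surjections with connected fibers, is a dendrite \cite[Theorem 10.36]{Na}, and hence a tree.

\begin{lemma}\label{lam}
If a closed orientable $3$-manifold $N$ contains an essential lamination, then $\pi_1(N)$ acts on a tree with no global fixed point.
\end{lemma}

\begin{proof}
Let $\lambda$ be a minimal sublamination. We first find a leaf $E$ of $\wl$ with leaves of $\wl$ on both sides. If $\lambda$ has no isolated leaf, it meets a transversal in an uncountable set. Some point of this set is a limit from both directions, and we lift the leaf through it.

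If $\lambda$ has an isolated leaf, then by minimality it is a closed surface. Let $E$ be any lift, and suppose a side $B$ of $E$ contains no leaf. Let $\Gamma$ be the stabilizer of $B$. Then $W=(B\cup E)/\Gamma$ is a compact piece of $N$ cut along $\lambda$, with boundary $E/\Gamma$. The composition $\pi_1(\partial W)\to\pi_1(W)\to\Gamma$ is an isomorphism, so $H_1(\partial W;\Q)\to H_1(W;\Q)$ is injective. By duality its kernel has half the dimension of $H_1(\partial W;\Q)$. So $\partial W$ is a sphere, which is impossible because $E$ is a plane.

Let $\mathcal E$ be the countable orbit of $E$. Each finite subset of $\mathcal E$ has a dual finite tree, with an edge for each leaf and a vertex for each complementary component. Forgetting leaves collapses the corresponding edges. The inverse limit is a tree on which $\pi_1(N)$ acts. For $F\in\mathcal E$, exactly one point $e_F$ of the limit lies over the midpoint of the edge dual to $F$. It cuts the limit into two parts, corresponding to the sides of $F$. Let $T$ be the invariant subtree $\bigcup_{F,F'}[e_F,e_{F'}]$.

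Suppose $x\in T$ is a global fixed point. If $x=e_F$, then $F$ is invariant and minimality gives $\wl=F$, contrary to the choice of $E$. So each $F\in\mathcal E$ has a side $B_F$ facing away from $x$. The tree dual to a pair of leaves shows that any two of the sets $B_F$ are nested or disjoint. Their union $V$ is open and invariant, and is a union of leaves and complementary regions of $\wl$. It contains a leaf, by the choice of $E$, and so contains $\wl$, by minimality. Its complement is then a union of complementary regions, hence open. Therefore $V=\wn$.

Now $x\in[e_F,e_{F'}]$ for some $F,F'$. A path from $F$ to $F'$ is compact and connected, so it lies in a single $B_{F''}$. Then $e_{F''}$ separates $[e_F,e_{F'}]$ from $x$, a contradiction.
\end{proof}

\section{Case A -- $L$ is disjoint from $\alpha L$}

From now on $G$ acts on a tree $T$ with no global fixed point. Until the last step we assume only that $|p-2q|=1$ and $n\ge3$.

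\begin{lemma}\label{branch}
Let $S$ be a $\kappa$-invariant subtree disjoint from $\alpha S$. Then $\alpha S$ and $\alpha^{-1}S$ lie in the same branch at $S$, and $\kappa$ preserves this branch.
\end{lemma}

\begin{proof}
Let $U^\pm$ be the branch containing $\alpha^{\pm1}S$. We claim that
\begin{equation}\label{fold}
\tau U^+=\nu U^+=U^-.
\end{equation}
By (\ref{sq}), Lemma \ref{square} applies to $(f,g,h)=(\alpha,\tau,\nu)$. Alternative (i) is the claim, so suppose $\tau$ preserves $U^+$ and $U^-$. If $U^+\ne U^-$, then $\alpha U^+\subset U^+$ by (\ref{pp}), and (\ref{tri}) gives
$$S=\alpha\tau\alpha^n\tau\alpha\,S\subset U^+,$$
which is absurd. So $U^+=U^-$. The same reasoning applies to the admissible element $\alpha^*$, because $\alpha^*S=\tau^{-1}\alpha^{-1}S$ and $(\alpha^*)^{-1}S=\nu\alpha S$ lie in the $\tau$-invariant branches $U^-$ and $\nu U^+$. It gives $U^-=\nu U^+$, which proves (\ref{fold}).

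By (\ref{fold}), $\kappa^{\pm1}=\tau^{-1}\nu$ preserves $U^+$. So does $\tau=\kappa^q$, and hence $U^-=U^+$.
\end{proof}

Using Lemma \ref{axis}(a) twice, choose $x\in\ax_\alpha$ and then $y\in[x,\kappa x]\cap\ax_\kappa$. Put
$$L=\bigcup_{j\in\Z}\kappa^j[y,\kappa y].$$
Suppose $L\cap\alpha L=\emptyset$, and let $U$ be the branch at $L$ given by Lemma \ref{branch}. If $x\in U$, then $y\in[x,\kappa x]\subset U$, although $y\in L$. If $x\notin U$, then $\alpha^{\pm1}x\in U$ by (\ref{pp}), so $x\in[\alpha^{-1}x,\alpha x]\subset U$. Both are contradictions. Hence
$$L\cap\alpha L\neq\emptyset.$$

If $L$ were a point, it would be fixed by $\alpha$ and $\kappa$, and so by $G$. Thus $L$ is a local axis of $\kappa$. In particular $q\neq0$, since $q=0$ gives $\tau=\gamma=\kappa=1$. So $p\ge q\ge1$. We order $L$ so that $\kappa$ moves points up. Then $\tau$ moves points up, and so does $\nu$ unless $p=q$, in which case $\nu=1$. From now on, inequalities between points and the symbols $H_x^\pm$ refer to $L$.

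\section{Case B -- an admissible element has a fixed point in $L$}

\begin{lemma}\label{nofix}
If $a$ is admissible and $x\in L$, then $aH_x^+\not\subset H_x^+$ and $ax\ne x$.
\end{lemma}

\begin{proof}
Write $H^\pm=H^\pm_x$. We have $\tau x\in H^+$, and both $\tau$ and $\nu$ map $H^+$ into itself. If $a$ did too, then (\ref{pos}) applied to $x$ would give $x\in H^+$. This proves the first assertion.

Suppose $ax=x$. By (\ref{dual}), Lemma \ref{square} applies to $(f,g,h)=(\tau,a,a^{n+1})$ and $S=\{x\}$, with $U^\pm=H^\pm$. The first assertion excludes (ii). So $aH^+=a^{n+1}H^+=H^-$, and therefore $a^nH^-=H^-$. Put $\sigma=\nu\tau^{-1}=\kappa^{\pm1}$. By (\ref{tri}), we have $\tau a\sigma=a^{-n}\tau^{-1}a^{-1}$ and $\sigma a\tau=a^{-1}\tau^{-1}a^{-n}$. Hence
\begin{equation}\label{two}
\tau a\sigma x=a^{-n}\tau^{-1}x\in H^-,\qquad \sigma a\tau x=a^{-1}\tau^{-1}x\in H^+.
\end{equation}
The first formula gives $a\sigma x\in\tau^{-1}H^-\subset H^-$, so $\sigma x\in H^+$. Thus $\sigma=\kappa$ and $\sigma x\in[x,\tau x]$. It follows that $[x,a\tau x]$ contains $a\sigma x$, and so meets the branch $\tau^{-1}H^-$. This branch does not contain $x$, so it contains $a\tau x$. Then $\sigma a\tau x\in\kappa^{1-q}H^-\subset H^-$, contradicting the second formula in (\ref{two}).
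\end{proof}

\section{Case C -- no admissible element has a fixed point in $L$}

Let $a$ be any admissible element with $L\cap aL\ne\emptyset$. Then $Z_a=\bigcup_j a^jL$ is a subtree, and by Lemma \ref{nofix} it contains no fixed point of $a$. Let $K_a=\ax_a\cap Z_a$ be the local axis given by Lemma \ref{axis}(c). Since $L$ contains an arc $[z,az]$, it meets $K_a$ by Lemma \ref{axis}(a).

All this applies to $b=a^*$ as well, because $bL=\tau^{-1}a^{-1}L$ meets $L$. With a bar denoting reversal of orientation, we have
\begin{equation}\label{axes}
\tau a\,\overline{K_b}=K_a,\qquad b^{-1}K_a=\tau\overline{K_b}.
\end{equation}
For the first formula, recall that $\tau a$ conjugates $b$ to $a^{-1}$, and note that $\tau aL$ meets $L$. So $Z_a\cup\tau aZ_b$ is an $a$-invariant subtree with no fixed point of $a$, and both sides of the formula are its unique local axis. The second formula follows from the first and (\ref{tri}):
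$$b^{-1}K_a=\nu a\tau\,a^nK_a=\nu\,(a\tau a^n\tau a)\,\overline{K_b}=\tau\overline{K_b}.$$

\begin{lemma}\label{overlap}
Suppose $x<y$ and $x,y,ax,ay\in L\cap K_a$. Then $K_a$ runs downward along $L$, and $\nu ay\le x$.
\end{lemma}

\begin{proof}
Since $a$ translates $K_a$, we have $ax<ay$. So $aH_x^+=H_{ax}^+$, and Lemma \ref{nofix} forces $ax<x$. Thus $K_a$ contains $[ax,y]$ and runs down it.

The element $b$ takes the points $\nu ax<\nu ay$ to $\tau^{-1}x<\tau^{-1}y$. By Lemma \ref{axis}(d), all four lie on $K_b$. The previous paragraph, applied to $b$, shows that $\tau^{-1}x<\nu ax$ and that $K_b$ runs down $[\tau^{-1}x,\nu ay]$.

These two intervals of $L$ share a nondegenerate arc, since $ax<\nu ay$ and $\tau^{-1}x<y$. So $K_a$ and $K_b$ have the same orientation along an arc. Apply $b^{-1}$ and use (\ref{axes}): the lines $\tau K_b$ and $K_b$ have opposite orientations along an arc, and hence along their whole intersection, which is an interval. But if $x<\nu ay$, both of them run down $[x,\nu ay]$. Therefore $\nu ay\le x$.
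\end{proof}

\begin{lemma}\label{length}
Identify $K_a$ with $\R$ in any way that makes $a$ the translation by $1$. Then every arc in $L\cap K_a$ has length at most $2$, and less than $2$ if $p>q$.
\end{lemma}

\begin{proof}
Let the arc be $[r,r+\ell]$, with $\ell>1$. Lemma \ref{overlap} applies to the points with coordinates $r$ and $r+\ell-1$. As $K_a$ runs downward, these are $y$ and $x$ respectively. The inequalities $ay\le\nu ay\le x$ in $L$ give $r+1\ge r+\ell-1$. If $p>q$, then $ay<\nu ay$ and the inequality is strict.
\end{proof}

\begin{proof}[Proof of the Theorem]
Identify $K=K_\alpha$ with $\R$ so that $\alpha$ is the translation by $1$, and put $L'=\tau\alpha L$. By (\ref{axes}), $L'\cap K=\tau\alpha(L\cap K_{\alpha^*})$. So both $L\cap K$ and $L'\cap K$ are nonempty and satisfy the bound of Lemma \ref{length}.

The line $L$ meets $L'$. It also meets $\alpha^nL'$, which equals $\tau^{-1}\alpha^{-1}L$ by (\ref{tri}). All three lines meet $K$. Since three subtrees that meet pairwise have a common point, there are
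$$r\in K\cap L\cap L',\qquad s\in K\cap L\cap\alpha^nL'.$$
Then $r,s\in L\cap K$ and $r,s-n\in L'\cap K$, so
\begin{equation}\label{count}
n\ \le\ |s-r|+|r-(s-n)|\ \le\ 2+2,
\end{equation}
and the last inequality is strict if $p>q$. For $n\ge4$ this leaves only $n=4$ and $p=q=1$, the excluded case.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lam} and the Theorem, only the case $n=4$, $p=q=1$ remains. Here $\nu=1$, so (\ref{pos}) reads $(\alpha^3\tau)^2=1$. If $M_{p/q}$ had an essential lamination, its universal cover would be $\R^3$, and $G$ would be infinite and torsion free. Then $\tau=\alpha^{-3}$, so $\alpha$ generates $G$. But now (\ref{dual}) gives $\alpha^6=1$, a contradiction.
\end{proof}

\section{Remarks}

\noindent{\bf The excluded group.}
When $n=4$ and $p=q=1$, put $\rho=\alpha^3\tau$. We saw that $\rho^2=1$, and given this, each of (\ref{sq}) and (\ref{tri}) reduces to $(\alpha\rho)^3=1$. So $G\cong\Z/2*\Z/3$, and the exception in the Theorem is necessary. The statement about trees in the preprint version of \cite{Fe} omits it, although the proof there assumes $p>q$ at the relevant step. The Main Theorem is unaffected.

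\medskip\noindent{\bf The degeneracy locus.}
The proof of (\ref{fold}) does not use the surgery relation. It therefore applies to the action of $\pi_1(M-\delta)$ on the tree dual to the stable lamination, with $S$ the point fixed by $\gamma$ and $\tau$. It shows that $\tau\nu^{-1}=\gamma\tau^2$ preserves a branch at $S$. This confirms that $\gamma\tau^2$ is the degeneracy locus, as stated in Section \ref{group}.

\medskip\noindent{\bf The case $m=-3$.}
The same proof covers $m=-3$ when $p=2q+1$ and $q\ge1$. For $n=3$, one of the two distances in (\ref{count}) exceeds $1$. So Lemma \ref{overlap} applies to some $a\in\{\alpha,\alpha^*\}$ and some $x<y$. Its proof shows that it also applies to $a^*$ and $\nu ax<\nu ay$, where it gives $\nu\tau^{-1}y\le\nu ax$. Hence
$$\nu ay\le x<y\le\tau ax<\tau ay,$$
which forces $p<2q$, a contradiction. (The inequality $p<2q$ is also implicit in \cite{Fe}, at the step that excludes $m=-3$.) For $p/q=5/2$ the manifold is the Weeks manifold, so it contains no essential lamination, as conjectured in \cite{CD}.

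{\footnotesize
\begin{thebibliography}{RSS}

\bibitem[BP]{BP} K. L. Baker and K. L. Petersen, {\em Character varieties of once-punctured torus bundles with tunnel number one}, arXiv:1211.4479.

\bibitem[CD]{CD} D. Calegari and N. M. Dunfield, {\em Laminations and groups of homeomorphisms of the circle}, Invent. Math. {\bf 152} (2003), 149--204.

\bibitem[Fe]{Fe} S. R. Fenley, {\em Laminar free hyperbolic $3$-manifolds}, Comment. Math. Helv. {\bf 82} (2007), 247--321. Preprint version: arXiv:math/0210482.

\bibitem[GK]{GK} D. Gabai and W. H. Kazez, {\em Homotopy, isotopy and genuine laminations of $3$-manifolds}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 123--138.

\bibitem[GO]{GO} D. Gabai and U. Oertel, {\em Essential laminations in $3$-manifolds}, Ann. of Math. {\bf 130} (1989), 41--73.

\bibitem[Na]{Na} S. B. Nadler, Jr., {\em Continuum Theory: An Introduction}, Marcel Dekker, 1992.

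\bibitem[RSS]{RSS} R. Roberts, J. Shareshian and M. Stein, {\em Infinitely many hyperbolic $3$-manifolds which contain no Reebless foliation}, J. Amer. Math. Soc. {\bf 16} (2003), 639--679.

\bibitem[Th1]{Th1} W. P. Thurston, {\em The geometry and topology of three-manifolds}, lecture notes, Princeton University.

\bibitem[Th2]{Th2} W. P. Thurston, {\em Hyperbolic structures on $3$-manifolds, II: Surface groups and $3$-manifolds which fiber over the circle}, arXiv:math/9801045.

\end{thebibliography}
}

\end{document}
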